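# Beyond the three-point bounds for thin-walled model composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conductivity and elastic moduli of two-level cut Gaussian random fields and overlapping hollow spheres at low volume fraction $p$, the second phase being void. For smooth fields we derive explicit upper bounds that lie strictly below the three-point bounds as $p\to0$, by about one third for Young's modulus. For fractal fields all three properties are $O(p^{1+\delta})$ with $\delta>0$. For hollow spheres of fixed number density the bulk and Young's moduli are $O(p^{3/2})$, although their three-point bounds are linear in $p$. We also obtain non-zero lower bounds on the conductivity. For a Gaussian spectrum cut near its mean, these show that the conductivity is exactly of order $p$.

## I. Introduction

Foams, membranes and many rocks carry current or load through a phase that fills little of the available space. Roberts and Knackstedt [1] treated two models of such media: the two-level cut Gaussian random field (GRF) and overlapping hollow spheres. They derived the three-point correlation functions and evaluated the corresponding bounds [2]. To our knowledge these remain the tightest rigorous bounds evaluated for either model. When the second phase is void the lower bounds vanish, and the upper bounds are used as estimates.

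Later work has taken three directions. Numerical studies treat related cellular solids, spinodal shells and sintered balloons [3–5]. For a thin shell on a smooth *periodic* surface, the Hashin–Shtrikman bounds [6] on conductivity and bulk modulus are attained only by minimal surfaces [7,8]. The actual values then require the solution of an equation on the surface. Finally, percolation theory shows that thickened level sets, and for some spectra the level surfaces themselves, have unbounded components [9–11]. Connectivity alone does not bound the conductivity.

In this paper we show that the three-point bounds lose all curvature information as smooth walls become thin. We recover it with trial fields adapted to each model. We also convert connectivity into lower bounds.

Section II gives the variational principles and the limit of the three-point bounds. Sections III–V improve the upper bounds for smooth fields, fractal fields and hollow spheres. Section VI derives the lower bounds, and Section VII compares the models. Longer derivations are in the appendices.

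## II. Variational principles and microstructure parameters

Let $\chi$ be the indicator of phase 1, with $p=\langle\chi\rangle$ and $q=1-p$. This phase has unit conductivity, bulk and shear moduli $\kappa_1,\mu_1$, and Poisson's ratio $\nu_1$. The effective properties, as those of phase 2 tend to zero, are [12]

$$\sigma_e=\tfrac13\inf_\Phi\langle\chi|I+\nabla\Phi|^2\rangle,\qquad \mathbf e:C_e:\mathbf e=\inf_\Phi\langle\chi\,\mathcal W(\mathbf e+{\rm sym}\nabla\Phi)\rangle. \tag{1}$$

Here $\mathcal W(\mathbf e)=\kappa_1({\rm tr}\,\mathbf e)^2+2\mu_1|\mathbf e^\circ|^2$, and a circle denotes the traceless part. The trial field $\Phi$ is any stationary vector field that is square integrable together with its gradient. By truncation and smoothing, bounded smooth fields with bounded gradient give the same infima. Below, unspecified positive constants $c,C$ do not depend on $p$.

The three-point bounds depend on geometry through $p$ and the parameters $\zeta_1,\eta_1$ of Ref. [1]. For example, $\sigma_u=2p\zeta_1/(q+2\zeta_1)$. Appendix A shows that $\zeta_1,\eta_1\to1$ as the walls become thin, both for smooth GRFs and for hollow spheres of fixed number density. The three-point upper bounds therefore tend to the Hashin–Shtrikman values

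$$\frac{\sigma_u}p\to\frac23,\qquad \frac{\kappa_u}p\to\frac{4\bar\kappa}9,\qquad \frac{\mu_u}p\to\frac{\bar\kappa}{15}+\frac{2\mu_1}5,\qquad \bar\kappa=\mu_1\frac{1+\nu_1}{1-\nu_1}. \tag{2}$$

## III. The two-level cut GRF model

Let $y$ be an isotropic centred GRF with unit variance, correlation function $g$ and spectral density $\rho(k)$. Phase 1 is the set $\alpha\le y\le\beta$, and the thin limit is $\alpha,\beta\to\gamma$.

We call the spectrum *smooth* if $\rho$ is bounded, is positive on some interval, and has all moments finite. Examples are spectra III and I ($K=8$) of Ref. [1], and the Gaussian spectrum $g=e^{-r^2/2}$. Define

$$m_4=\frac{3\langle k^4\rangle}{5\langle k^2\rangle^2},\qquad m_6=\frac{9\langle k^6\rangle}{35\langle k^2\rangle^3}.$$

We write $G=\nabla y$, $R=|G|$, $n=G/R$, $P=I-nn$ and $H=\nabla\nabla y$. The subscript $t$ denotes the $2\times2$ block tangent to the level surface.

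Take $\Phi$ to be a locally Lipschitz function of the derivatives of $y$ at a point. Assume it is smooth for $G\ne0$ and that it and its gradient grow at most polynomially. Add $(y-\gamma)\Psi$, where $\Psi$ is a smooth, compactly supported function of finitely many derivatives of $y$.

The conditional law of these derivatives varies continuously with $y$. In the thin limit, the energy divided by $p$ therefore tends to an average $\langle\cdot\rangle_\gamma$ conditioned on $y=\gamma$, with trial gradient $\nabla\Phi+G\otimes\Psi$. Terms $G\otimes\Psi$ approximate any square-integrable $n\otimes v$, so we may minimize over $v$ pointwise. This gives

$$\limsup\frac{\sigma_e}p\le\tfrac13\langle|P(I+\nabla\Phi)|^2\rangle_\gamma,\qquad \limsup\frac{\mathbf e:C_e:\mathbf e}p\le\langle W((\mathbf e+{\rm sym}\nabla\Phi)_t)\rangle_\gamma. \tag{3}$$

Here $P$ acts on the derivative index, and $W(\mathbf e_t)=\bar\kappa({\rm tr}\,\mathbf e_t)^2+2\mu_1|\mathbf e_t^\circ|^2$ is the plane-stress energy.

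### Elastic moduli

As in membrane shell theory [13], a normal displacement enters the tangential strain without derivatives. The choice $\Phi=\phi(G,H)G$ gives the strain $\mathbf e_t+\phi B$, where $B=H_t$. Approximating the best $\phi$ by smooth functions, we attain the average of

$$W(\mathbf e_t)-W(\mathbf e_t,B)^2/W(B), \tag{4}$$

where $W(\cdot,\cdot)$ is the associated bilinear form.

Put $b={\rm tr}B$ and $\omega=|B^\circ|^2/2$, so that $W(B)=\bar\kappa b^2+4\mu_1\omega$. Let $J=\langle4\mu_1\omega/W(B)\rangle_\gamma$. For $\mathbf e=I$, the average of (4) is $4\bar\kappa J$.

For a traceless $\mathbf e$ of unit norm, averaging over $n$ gives $\langle({\rm tr}\,\mathbf e_t)^2\rangle=2/15$ and $\langle|\mathbf e_t^\circ|^2\rangle=2/5$. The orientation of $B^\circ$ is uniform, so the subtracted term averages to $\frac2{15}\bar\kappa(1-J)+\frac25\mu_1J$. Hence

$$\boxed{\ \limsup\frac{\kappa_e}p\le\frac{4\bar\kappa}9J,\qquad \limsup\frac{\mu_e}p\le\frac{\bar\kappa}{15}J+\frac{\mu_1}5(2-J).\ } \tag{5}$$

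The laws of $b$ and $\omega$ (Appendix B) give

$$J=\Big\langle\frac X{X+\theta Z^2}\Big\rangle,\qquad \theta=\frac{1+\nu_1}{1-\nu_1}\Big(2-\frac1{m_4}\Big).$$

Here $X$ is chi-squared with two degrees of freedom, and $Z$ is an independent normal variable with unit variance and mean $\gamma/\sqrt{2m_4-1}$. For symmetric cuts ($\gamma=0$), polar coordinates give

$$J=\int_0^1\frac{(1-u^2)\,du}{1-u^2+\theta u^2}.$$

Since $0<J<1$, both bounds in (5) are strictly below (2).

### Conductivity

Appendix B evaluates (3) for multiples of $G$ and of $PHG+bG$. The results are

$$\boxed{\ \limsup\frac{\sigma_e}p\le\frac23\,\frac{5m_4-1}{5m_4-1+\gamma^2},\ } \tag{6}$$

$$\boxed{\ \limsup\frac{\sigma_e}p\le\frac23-\frac{(5m_4-2)^2}{3(42m_6+58m_4^2-41m_4+6)}\quad(\gamma=0).\ } \tag{7}$$

Because $m_4\ge3/5$, these improve on (2) for every smooth spectrum and every $\gamma$.

The method also applies at finite $p$. Suppose $0\le\alpha<\beta$, and let $\bar y$ and $v$ be the mean and variance of $y$ within phase 1. With $A=5m_4-1$ and any $a>0$,

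$$\frac{3\sigma_e}p\le2-\frac{4\bar y^2}{3(A+\bar y^2+v)}+0.061a^3+v\Big[4+0.22a+\frac{3.2(A+\beta^2)}a\Big]. \tag{8}$$

Model III(s=.2) of Ref. [1] at $p=0.05$ has $A=2.138$, $\beta=0.935$, $\bar y=0.843$ and $v<0.0027$. Taking $a=0.6$ gives $\sigma_e\le0.58p$. The tabulated value $\zeta_1=0.785$ gives $\sigma_u=0.62p$.

## IV. Fractal interfaces

Suppose that, for $k\ge1$, $\rho(k)$ lies between positive multiples of $k^{-3-2\epsilon}$, where $0<\epsilon<1$. Spectrum I with $K=\infty$ has $\epsilon=1/2$. For this spectrum Ref. [1] tabulates $\zeta_1\approx0.40$ at the smallest volume fractions, which gives $\sigma_u\approx0.46p$.

The true properties vanish faster than linearly. There is a $\delta>0$, depending on the spectrum, such that in the thin limit

$$\boxed{\ \sigma_e,\ \kappa_e,\ \mu_e\le Cp^{1+\delta}.\ } \tag{9}$$

Each fixed range of length scales lets us remove a fixed fraction of the trial energy. There are of order $\log(1/p)$ such ranges above the wall thickness. The construction is given in Appendix C. A similar accumulation over scales underlies the tortuosity bounds of Aizenman and Burchard [14].

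## V. Overlapping hollow spheres

Let the centres form a Poisson process of density $\varrho$, and let each shell have radii $1-t$ and $1$, with $t\le1/16$. We show that

$$\boxed{\ \kappa_e\le C\,p\,\varrho\sqrt t,\ } \tag{10}$$

where $C$ depends only on the solid. Young's modulus obeys $E_e\le9\kappa_e$. At fixed $\varrho$ we have $p\simeq4\pi\varrho t$, so both moduli are $O(p^{3/2})$. By (2), their three-point bounds are too large by a factor that diverges.

Under a uniform dilation, each shell can return to its unstrained radius except near its intersections. We confine the transition to the classical edge-layer width of shell theory, $\ell=\sqrt t$.

Let $0\le\psi\le1$ be smooth, vanish on $[-1,1]$, and equal one outside $[-2,2]$. For the shell centred at $x_0$, write $x=x_0+rn$ with $|n|=1$ and define

$$w(n)=\prod_{x_i\ne x_0}\psi\Big(\frac{|x_0+n-x_i|-1}\ell\Big),\qquad \Phi_0=-r\,w\,n+r\log r\,\nabla_Sw.$$

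Here the $x_i$ are the other centres and $\nabla_S$ is the gradient on the unit sphere. Multiply $\Phi_0$ by a radial cutoff that equals one on the shell and vanishes for $|r-1|>2t$. Since $\ell\ge4t$, the resulting field vanishes on every other shell. Let $\Phi$ be the sum of these fields over all shells.

For a displacement $an+\mathbf b$ with $\mathbf b$ tangential, the strains are

$$e_{rr}=\partial_ra,\qquad 2e_{rt}=r^{-1}\nabla_Sa+r\partial_r(\mathbf b/r),\qquad e_{tt}=r^{-1}({\rm sym}\nabla_S\mathbf b+aP).$$

On our shell the shear $e_{rt}$ cancels, leaving

$$I+{\rm sym}\nabla\Phi=(1-w)I+\log r\,\nabla_S^2w.$$

Let $N$ count the other centres with $\big||x_0+n-x_i|-1\big|\le2\ell$. Then $|\nabla_S^2w|\le CN^2/\ell^2$, so the strain is at most $CN^2$.

The count $N$ is Poisson with mean at most $C\varrho\ell$. If $\varrho\ell\le1$, it follows that $\langle N^4\rangle\le C\varrho\ell$, and the mean number of shells covering a point is $-\log q\le Cp$. Equation (1) then gives (10). If $\varrho\ell>1$, (10) follows from $\kappa_e\le\kappa_1p$.

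## VI. Lower bounds on $\sigma_e$

We prove two statements for the two-level cut GRF.

**(a)** For every smooth spectrum, $\sigma_e>0$ whenever $\alpha<0<\beta$. In particular, models III(s=.5) and I(s=.5) with $K=8$ conduct at every $p>0$.

**(b)** For the Gaussian spectrum there are $c,\gamma_0>0$ such that

$$\boxed{\ \sigma_e\ge cp\quad\text{whenever }-\gamma_0\le\alpha<\beta\le\gamma_0.\ } \tag{11}$$

We use many disjoint crossings, as Chayes and Chayes did for resistor networks [15]. The extra difficulty in (b) is to keep the estimate uniform as the wall thickness vanishes.

### Good sites

Tile the plane $x_3=0$ with $L\times L$ squares indexed by sites $z$. Give each site two rectangles, formed by joining its square to the right neighbour and to the upper neighbour. Let $N_z$ be the unit neighbourhood of these rectangles in space. For a function $f$ on a rectangle, let $T(f)$ be the supremum of $\min f$ over lengthwise crossing paths. Set

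$$M=\log L,\qquad d=M^{-6},\qquad \lambda=\frac{d^2}{6M},\qquad \psi=\min(R^2/d^2,1).$$

In case (a) use $f=w-|y|$, with $w=\frac12\min(\beta,-\alpha)$. In case (b) use both functions $f=\pm y+\lambda\psi-\lambda/8$.

Let $\Gamma_z$ be the least of $M-\|y\|_{C^2(N_z)}$ and the values $T(f)$ for the two rectangles. The $C^2$ norm is the largest absolute value of a derivative of order at most two. Call $z$ *good* if $\Gamma_z>0$.

Appendices D and E show that $L$ can be fixed so that the following holds for arbitrarily large $N$. With probability at least $1/2$, an $N\times N$ block of sites is crossed from left to right by at least $N/2$ disjoint nearest-neighbour chains of good sites. Along a chain, the crossings for each $f$ intersect and so join into one curve.

Let $u=x_1+\Phi_1$ be any trial potential with $\Phi_1$ smooth and with $\Phi_1,\nabla\Phi_1$ bounded. Let $\Omega$ be an $O(L)$ neighbourhood of the block. Its volume is $O(N^2)$.

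### Case (a)

Since $\nabla y$ is bounded on good sites, a tube of fixed radius about each curve lies in phase 1. Replace each curve by a path on a fine lattice, with bounded length per site. Integrating $|\nabla u|$ along small translates of these paths gives $cN^2\le\int_\Omega\chi|\nabla u|$ for large $N$. Averaging yields $\langle\chi|\nabla u|\rangle\ge c$, independently of $u$. Hence $\sigma_e>0$.

### Case (b)

Move the two curves by the continuous maps $x\mapsto x\pm V$, where $V=\min(R,d)\,n/3M$. The Hessian has operator norm at most $3M$, so Taylor's theorem gives

$$\pm y(x\pm V)\ge\pm y(x)+\lambda\psi>\lambda/8.$$

After the same lattice approximation, each chain carries two paths $\Lambda_\pm(s)$ of bounded speed. Both stay within $O(L)$ of the $\lfloor s\rfloor$th site. Tubes of fixed radius about them lie in $\pm y>\gamma_0$, where $\gamma_0=\lambda/16$.

Join $\Lambda_+(s)$ to $\Lambda_-(s)$ by straight segments to form a ribbon. Introduce the ramp

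$$\tau=\min(\max(y,\alpha),\beta)-\alpha,\qquad \nabla\tau=\chi\nabla y. \tag{12}$$

It equals $\beta-\alpha$ on one long edge of the ribbon and zero on the other. The end segments contribute $O(\beta-\alpha)$ to $\oint\tau\,du$. Stokes' theorem therefore gives

$$(\beta-\alpha)(NL-C_u)\le\Big|\oint\tau\,du\Big|\le\int_{\rm ribbon}\chi|\nabla y||\nabla u|\,dA,$$

where $C_u$ depends on $u$ but not on $N$.

The ribbon has bounded area per site. Average over its small translates and sum over chains. For large $N$ this gives $c(\beta-\alpha)N^2\le\int_\Omega\chi|\nabla y||\nabla u|$. Taking expectations and using the independence of $y$ and $\nabla y$,

$$c(\beta-\alpha)\le\langle\chi|\nabla y||\nabla u|\rangle\le\big(p\langle k^2\rangle\big)^{1/2}\langle\chi|\nabla u|^2\rangle^{1/2}.$$

The constant does not depend on $u$, $\alpha$ or $\beta$. Since $\beta-\alpha\ge p$, (11) follows.

## VII. Effect of microstructure on properties

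The table gives the ratio of each new bound to the three-point bound in the thin limit. The entries are evaluated from (5)–(7) at $\nu_1=1/3$ and rounded up.

| Model | $m_4$ | $m_6$ | $\sigma$ | $\kappa$ | $\mu$ | $E$ |
|---|---|---|---|---|---|---|
| III(s=.5) | 1.046 (3/5) | 1.137 (9/35) | 0.96 | 0.70 | 0.67 | 0.67 |
| Gaussian, $\gamma=0$ | 1 | 1 | 0.94 | 0.58 | 0.68 | 0.66 |
| I(s=.5), $K=8$ | 3.016 (3/5) | 13.34 (9/35) | 0.91 | 0.52 | 0.69 | 0.66 |

Factors in parentheses multiply the preceding number. For III(s=.2) the conductivity ratio is $0.76$.

Ref. [1] found that the simulated conductivity of III(s=.5) nearly coincides with its three-point bound. Equation (7) shows that this agreement cannot become exact as $p\to0$. Equation (5) shows that it does not carry over to the elastic moduli.

Two qualitative conclusions also change in the thin limit. Fractal roughness alters the dependence on $p$, and not only its prefactor. Hollow spheres and smooth sheets have the same limiting $\zeta_1$ and $\eta_1$, and the hollow spheres have vanishing bulk stiffness per unit mass.

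## VIII. Conclusion

We have improved the three-point upper bounds at low density for smooth sheets, fractal sheets and hollow spheres. For the Gaussian spectrum with symmetric cuts, the upper and lower bounds have the same order:

$$0<\liminf_{p\to0}\frac{\sigma_e}p\le\limsup_{p\to0}\frac{\sigma_e}p\le\frac{121}{195}<\frac23.$$

We do not claim that the constants in (5)–(7) are optimal, and the constants in (9)–(11) have not been evaluated. We have no elastic lower bound. We have also not proved (11) for spectrum III, a question related to Sarnak's conjecture on the percolation of random waves (see Ref. [11]).

## Appendix A: The limits of $\zeta_1$ and $\eta_1$

Let $\tau$ be the ramp (12), which is $O(p)$. Let $e$ be a constant vector and let $V=\phi(G)G/R^2$, where $\phi$ is smooth with compact support away from $G=0$. Then, in root mean square,

$$\nabla(\tau\,e\cdot V)=\chi\phi\,(e\cdot n)n+O(p),\qquad \nabla\times(\tau\,e\times V)=\chi\phi\,Pe+O(p).$$

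The leading terms sum to $\chi\phi e$. The Fourier multiplier $\hat k\hat k$ preserves gradients and annihilates curls. It follows that $\hat k_i\hat k_j$ maps $\chi\phi$ to $\chi\phi n_in_j+O(p)$.

Since $G$ is independent of $y$, approximation extends this to every bounded $\phi$, with error $o(\sqrt p)$. Applying it once or twice gives, for spherical harmonics of degree $l=2,4$,

$$Y_{lm}(\hat k)\chi=\chi Y_{lm}(n)+o(\sqrt p).$$

For hollow spheres, take a radial ramp across each shell and $V=\phi(n)n$, with a fixed smooth radial cutoff, and sum over shells. Overlaps contribute $O(p^2)$ in mean square, so the same formula holds.

The kernel $Y_{lm}(\hat x)/|x|^3$ has multiplier $c_lY_{lm}(\hat k)$, with $c_2=-4\pi/3$ and $c_4=8\pi/15$. By the addition theorem, the integrals of Ref. [1] are

$$I_l=\int\frac{dr}r\int\frac{ds}s\int_{-1}^1 P_l(u)\Big(p_3-\frac{p_2p_2}p\Big)du=\frac{c_l^2}{2\pi(2l+1)}\sum_m\langle\chi|Y_{lm}(\hat k)\chi|^2\rangle\sim\frac{pc_l^2}{8\pi^2}.$$

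Thus $\zeta_1=9I_2/2pq\to1$ and $\eta_1=5\zeta_1/21+150I_4/7pq\to1$.

## Appendix B: Gaussian averages

Choose the unit of length so that $\langle k^2\rangle=3$, and write $m=m_4$. Then $G$ is standard normal and independent of $(y,H)$. Given $y$, the Hessian has mean $-yI$ and covariance

$${\rm Cov}(H_{ij},H_{kl})=m(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+(m-1)\delta_{ij}\delta_{kl}.$$

Take $n$ as the third axis and let $i,j\in\{1,2\}$. Put $w_i=H_{i3}$ and $h=H_{33}$. Given $y=\gamma$, the groups $R$, $B^\circ$, $w$ and $(b,h)$ are independent. Both $\omega/m$ and $|w|^2/m$ are chi-squared with two degrees of freedom, and

$$\langle b\rangle=-2\gamma,\quad {\rm Var}\,b=8m-4,\quad {\rm Var}\,h=3m-1,\quad {\rm Cov}(b,h)=2m-2.$$

For the third derivatives, set $T_{ij}=y_{ij3}+mR\delta_{ij}$ and $T_i=y_{i11}+y_{i22}$. Regression on $G$ shows that these are centred and independent of the groups above. The unconditioned moments are $\langle y_{123}^2\rangle=m_6$, $\langle y_{113}^2\rangle=3m_6$ and $\langle y_{111}^2\rangle=15m_6$. They give

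$$\sum\langle T_{ij}^2\rangle=8m_6-2m^2,\qquad \sum\langle T_i^2\rangle=48m_6-32m^2.$$

Optimizing the amplitude of $\Phi$ in (3) gives the bound $(2-D^2/Q)/3$, where $D=\langle{\rm tr}P\nabla\Phi\rangle_\gamma$ and $Q=\langle|P\nabla\Phi|^2\rangle_\gamma$.

**Equation (6).** For $\Phi=G$ we have $D=-2\gamma$ and $Q=10m-2+2\gamma^2$.

**Equation (7).** Take $\gamma=0$ and $\Phi=PHG+bG=HG+({\rm tr}H-2h)G$. Using $\partial_ih=y_{i33}+2(Bw)_i/R$, we find

$$\partial_i\Phi_j=RT_{ij}+\xi\delta_{ij}+(2b-h)B^\circ_{ij}+(ww)^\circ_{ij},\qquad \partial_i\Phi_3=RT_i-3(B^\circ w)_i-\tfrac12bw_i,$$

where $\xi=\omega+\frac12|w|^2-mR^2+\frac14b(3b-2h)$. This scalar has

$$\langle\xi\rangle=5m-2,\qquad {\rm Var}\,\xi=11m^2+(2m-1)(15m-4)+(5m-2)^2.$$

Thus $D=10m-4$. The seven terms in the gradient are orthogonal. In the order written, their mean squares are

$$24m_6-6m^2,\quad 182m^2-126m+24,\quad 108m^2-36m,\quad 4m^2,$$
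$$144m_6-96m^2,\quad 36m^2,\quad 4m^2-2m.$$

They sum to $Q=4(42m_6+58m^2-41m+6)$, which gives (7).

**Equation (8).** For $\Phi=F(y,R)n$,

$$I+\nabla\Phi=(I+FH/R)P+[(1+RF_y)n+F_RHn]\otimes n.$$

The two parts are orthogonal, and $\langle(H+yI)^2\rangle=AI$. Hence, at any $p$,

$$3\sigma_e\le\big\langle\chi\big[2(1-yF/R)^2+(1+RF_y-yF_R)^2+A(2F^2/R^2+F_R^2)\big]\big\rangle.$$

Take $F=cR-sj(R)$, with $s=y-\bar y$ and $j=R/\max(R,a)^2$. Put $\Delta=1-Rj$. The bracket becomes

$$2-4cy+3c^2(A+y^2)+\Delta^2+sy(4j/R+2\Delta j')+s^2(A+y^2)(2j^2/R^2+j'^2)$$
$$-\,2cy\Delta-2cs(A+y^2)(2j/R+j').$$

For $c,\alpha\ge0$ the last two terms have non-positive averages. The density of $R$ is at most $\sqrt{2/\pi}\,R^2$, so

$$\langle\Delta^2\rangle\le0.061a^3,\qquad 2\langle\Delta j'\rangle\le0.22a,\qquad \langle2j^2/R^2+j'^2\rangle\le3.2/a.$$

Also $\langle j/R\rangle\le\langle R^{-2}\rangle=1$. Minimizing over $c$ gives (8).

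## Appendix C: A multiscale trial field

Split $y$ into independent bands $y_j$, with $k<1$ for $j=0$ and $2^{j-1}\le k<2^j$ otherwise. Put $Y_j=\sum_{i\le j}y_i$. Then ${\rm Var}\,y_j=O(2^{-2\epsilon j})$. For $j\ge1$, the quantity $v_j={\rm Var}\,\partial_1y_j$ is of exact order $2^{(2-2\epsilon)j}$.

**One range of scales.** Let $V_j=-(Y_j-\gamma)\nabla y_j/v_j$, with $\gamma\in[\alpha,\beta]$. To analyse it at the origin, first replace $\gamma$ by $y(0)$. Then

$$\nabla V_j(0)+I=\Big(I-\frac{\nabla Y_j\otimes\nabla y_j}{v_j}\Big)+\frac{(y-Y_j)\nabla\nabla y_j}{v_j}.$$

Both terms have variance bounded uniformly in $j$. The first has mean zero given the lower bands, and the second has mean zero given the higher bands. Each family is therefore orthogonal in $j$. The average of $\nabla V_j(0)$ over $n$ consecutive bands is $-I+O(n^{-1/2})$ in root mean square.

**Truncation.** Write $V_j=-2^{-j}c_ja_jb_j$, where $c_j$ is a bounded constant and

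$$a_j=2^{\epsilon j}(Y_j-\gamma),\qquad b_j=2^{-(1-\epsilon)j}\nabla y_j.$$

Clip $a_j$ and the components of $b_j$ to $[-\Lambda,\Lambda]$, and then mollify $V_j$ on the scale $2^{-j}/\Lambda$. This defines a stationary field $\Phi_j$ with deterministic bounds

$$|\nabla^r\Phi_j|\le C_\Lambda2^{(r-1)j},\qquad r=0,1,2. \tag{C1}$$

Let $D_j$ be $\nabla\Phi_j(0)$ with $\gamma$ replaced by $y(0)$. After this replacement, and in the coordinates $2^jx$, the $C^2$ norms of $a_j$ and $b_j$ on the unit ball have Gaussian tails uniformly in $j$. Hence $\langle|D_j-\nabla V_j(0)|\rangle\to0$ uniformly as $\Lambda\to\infty$.

Fix $n$ and then $\Lambda$ so that the average $\bar D$ over any $n$ consecutive bands satisfies $\langle\|\bar D+I\|\rangle\le1/2$, in operator norm.

Let $N$ be the largest multiple of $n$ with $2^{\epsilon N}(\beta-\alpha)\le1$. Divide the bands $1,\dots,N$ into blocks of length $n$, and define

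$$S=\sum_{\rm blocks}(\|\bar D+I\|-1),\qquad \langle S\rangle\le-N/2n.$$

When the origin is in phase 1, restoring $\gamma$ changes $D_j$ by at most $C2^{\epsilon j}(\beta-\alpha)$. These changes have a bounded sum.

**Composition.** For a small $\vartheta>0$, let $U=U_1\circ\cdots\circ U_N$, with $U_j(x)=x+\vartheta\Phi_j(x)$. Then $U-x$ is an admissible trial field.

In the chain rule for $\nabla U(0)$, the $j$th factor is evaluated within $C\vartheta2^{-j}$ of the origin. By (C1) it equals $I+\vartheta\nabla\Phi_j(0)+O(\vartheta^2)$. Apart from the bounded correction just noted, each block has product $(1-n\vartheta)I+n\vartheta(\bar D+I)+O(\vartheta^2)$. In phase 1, therefore,

$$|\nabla U(0)|^2\le C\exp(2n\vartheta S+C\vartheta^2N).$$

**Averaging.** Perturb $y$ by a function $h=\sum h_i$ in its Cameron–Martin space, whose norm satisfies $\|h\|^2=\sum\|h_i\|^2$. The band variances imply

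$$|h_i|\le C2^{-\epsilon i}\|h_i\|,\qquad |\nabla h_i|\le C2^{(1-\epsilon)i}\|h_i\|.$$

Consequently $D_j$ changes by at most $C\sum_i2^{-\min(\epsilon,1-\epsilon)|i-j|}\|h_i\|$. Thus $S$ changes by at most $C\sqrt N\|h\|$, and Gaussian concentration [16] gives

$$\langle e^{2n\vartheta S}\rangle\le e^{-\vartheta N+C\vartheta^2N}.$$

Finally write $y=y'+y(0)g$, with $y'$ independent of $y(0)$. The band norms of $g$ are $O(2^{-\epsilon i})$, so $|S(y)-S(y')|\le C|y(0)|$. Conditioning $y(0)$ to lie in $[\alpha,\beta]$ therefore costs only a bounded factor, and

$$\langle\chi|\nabla U|^2\rangle\le Cp\,e^{-\vartheta N+C\vartheta^2N}.$$

Fixing $\vartheta$ small gives $Cp^{1+\delta}$, since $N$ is of order $\log(1/p)$. This bounds $\sigma_e$. The displacement $\mathbf eU$ gives the elastic bounds in (9).

## Appendix D: The probability of a good site

We show that ${\rm Prob}(\Gamma_z<\eta)\to0$ as $L\to\infty$, with $\eta=w/2$ in case (a) and $\eta=\lambda/8$ in case (b). The norm $\|y\|_{C^2(N_z)}$ is $O(\sqrt{\log L})$ in probability, so only the crossings need attention.

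We use two published planar results.

1. Consider an isotropic $C^3$ field whose correlations decay as a power and whose spectral support contains a disc. For fixed $w'>0$, the probability that $y\ge w'$ crosses a large rectangle of fixed shape tends to zero [10].
2. For $g=e^{-r^2/2}$ there is a $c>0$ such that ${\rm Prob}(T(y)\ge-L^{-c})\to1$ [9].

**Case (a).** A smooth spectrum satisfies the hypotheses of result 1. In particular, integration over the directions of $k$ shows that $g$ and all its derivatives are $O(1/r)$. If $|y|<w/2$ has no lengthwise crossing, then either $y\ge w/4$ or $y\le-w/4$ crosses widthwise. Result 1 proves the claim.

**Case (b).** We compare the term $\lambda\psi$ with a uniform shift of level. The comparison follows the enhancement idea of Aizenman and Grimmett [17], and uses Cameron–Martin shifts as in Ref. [18]. Put

$$f_s=y+\lambda[(1-s)/2+s\psi],\qquad 0\le s\le1.$$

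Let $F\in[0,1]$ be a smooth non-decreasing function of the values of $f_s$ at finitely many points $x_i$ of the rectangle, with partial derivatives $F_i$. Then

$$\frac d{ds}\langle F\rangle\ge\lambda\sum_i\big\langle F_i\big(\tfrac12-\mathbf 1_{R(x_i)<d}\big)\big\rangle. \tag{D1}$$

Cover the rectangle by $O(L^2)$ squares $Q$ of small fixed side, and consider one centred at the origin. Let $h$ be the three-dimensional convolution of $e^{-|x|^2}$ with $(1+|x|^2)^{-2}$. It has the following properties:

- It lies between positive multiples of $(1+|x|)^{-4}$, and each of its derivatives is $O(h)$.
- At the origin its gradient vanishes and its Hessian is a negative multiple of $I$.
- The functions $h$ and $\partial_jh$ lie in the Cameron–Martin space, where they are orthogonal by parity.

We may therefore write $y=y'+Xh+Z\cdot\nabla h$. Here $(X,Z)\in\mathbb R^4$ has a fixed Gaussian density $\varpi$ and is independent of $y'$.

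Since $\lambda/d\to0$, for large $L$ we have $h/2\le\partial_Xf_s\le2h$ and $|\partial_Zf_s|\le Ch$. With each square having its own variable $X$, this gives

$$\sum_{x_i\in Q}F_i\le C\partial_XF,\qquad \sum_Q\partial_XF\le C\sum_iF_i. \tag{D2}$$

It also shows that, for fixed $y'$, each non-trivial set $\{F>v\}$ has the form $\{X>\xi_v(Z)\}$, with $\xi_v$ uniformly Lipschitz. For any event $\mathcal A$,

$$\langle\mathbf 1_{\mathcal A}\,\partial_XF\mid y'\rangle=\int_0^1dv\int(\mathbf 1_{\mathcal A}\varpi)(\xi_v(Z),Z)\,dZ. \tag{D3}$$

Let $\mathcal A$ be the event that $R<d$ somewhere in $Q$. Configurations in which $|X|$, $|Z|$ or $\|y'\|_{C^2(Q)}$ exceeds $M$ contribute at most $Ce^{-cM^2}$ to the average of (D3). In the remaining configurations, $\mathcal A$ implies $R<Cd$ at one of $O(M^2/d^2)$ points of a fixed grid in $Q$.

At any such point, on the graph $X=\xi_v(Z)$,

$$\nabla y=\nabla y'+\xi_v(Z)\nabla h+(\nabla\nabla h)Z.$$

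For $Q$ small, a change $\Delta Z$ changes this vector by at least $c|\Delta Z|$. The condition $R<Cd$ thus confines $Z$ to a set of diameter $O(d)$.

The density $\varpi(\xi_v(Z),Z)$ varies by a bounded factor on a ball of radius $1/M$ about that set. Each grid point therefore accounts for a fraction $O(d^3M^3)$ of the full integral over $Z$. Summing over grid points,

$$\langle\mathbf 1_{\mathcal A}\,\partial_XF\rangle\le CM^5d\,\langle\partial_XF\rangle+Ce^{-cM^2}.$$

Now $M^5d\to0$ and $L^2e^{-cM^2}\to0$. Equations (D1) and (D2) give $\langle F(f_1)\rangle\ge\langle F(f_0)\rangle-o(1)$, uniformly in $F$ and in the points.

By interpolation on finer grids and smoothing, the inequality extends to a continuous non-decreasing function of $T$ that is zero below $\lambda/4$ and one above $3\lambda/8$. Result 2 shows that its average for $f_0=y+\lambda/2$ tends to one. Hence $T(y+\lambda\psi)\ge\lambda/4$ with probability tending to one. The same holds for $-y$, which proves the claim.

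## Appendix E: Disjoint chains

We first need a variant of Muirhead's decoupling inequality [19]. Let events $\mathcal A_1,\mathcal A_2$ depend on $y$ in bounded regions a distance $r$ apart. Let $\mathcal A_i^s$ be their enlargements by $s$ in the $C^2$ norm. Then

$${\rm Prob}(\mathcal A_1\cap\mathcal A_2)\le{\rm Prob}(\mathcal A_1^s)\,{\rm Prob}(\mathcal A_2^s)+\frac C{rs^2}. \tag{E1}$$

To prove this, take the events to be compact, by inner approximation. Set $F_i=(1-{\rm dist}(y,\mathcal A_i)/s)_+$, measuring the distance on a finite grid. The gradient of $F_i$ has $\ell^1$ norm at most $1/s$, and all covariances between the two regions are $O(1/r)$. The Gaussian covariance identity bounds ${\rm Cov}(F_1,F_2)$ by $C/rs^2$. Refining the grid gives (E1).

We now use a renormalization of the type in Ref. [20]. Let $\ell_0=1$ and $\ell_{k+1}=b_k\ell_k$, with $b_k=2048(k+1)^2$. Partition the sites into nested $k$-boxes of side $\ell_k$.

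A site is *$s$-bad* if $\Gamma_z<s$. A $(k+1)$-box is $s$-bad if it contains two $s$-bad $k$-boxes at distance at least $3\ell_k$, in the maximum norm. Let $\pi_k$ be the probability that a $k$-box is $2^{-k}\eta$-bad. The score $\Gamma_z$ is 2-Lipschitz in the $C^2$ norm, so (E1) gives

$$\pi_{k+1}\le b_k^4\Big(\pi_k^2+\frac{C4^k}{\eta^2L\ell_k}\Big).$$

As $L\to\infty$ we have $\pi_0\to0$ and $\eta^2L\to\infty$. Also $b_{k+1}^5\le b_k^6/2$, and $4^kb_k^4b_{k+1}^5/\ell_k$ is bounded. For a sufficiently large fixed $L$, induction gives $\pi_k\le b_k^{-5}$ for all $k$.

Now fix $s>0$. Consider paths, with diagonal steps allowed, that have diameter at least $\ell_k-1$ and meet no $s$-bad $k$-box. We claim that each contains at least $n_k$ good sites, where $n_0=1$ and $n_{k+1}=(b_k-63)n_k$.

For the inductive step, start at one end of a diameter and follow the path until it reaches distance $\ell_{k+1}-1$. This portion meets at most nine $(k+1)$-boxes. In each, the bad $k$-boxes lie in a set of diameter at most $5\ell_k$. Together these sets meet at most 63 of the $b_k$ concentric square annuli of width $\ell_k$. Each remaining annulus contributes $n_k$ good sites, which proves the claim.

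It follows that $n_k\ge\ell_k\prod_j(1-63/b_j)\ge\ell_k/2$. With probability at least $1-\pi_k\ge1/2$, every top-to-bottom path in a $k$-box therefore contains at least $\ell_k/2$ good sites. Planar duality and Menger's theorem give the disjoint left-to-right chains used in Section VI, with $N=\ell_k$.
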